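# Cycles and shears: an elementary proof of Guihéneuf's theorems on observable and discretized rotation sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guihéneuf determined the observable and the asymptotic discretized rotation sets of a generic homeomorphism of the two-torus, with and without preservation of area. We give a short proof of both theorems by comparing every set involved with the rotation vectors of periodic pseudo-orbits. The only perturbations used are coordinate shears and a radial contraction. The proof does not use Passeggi's theorem, Franks's realization theorems, the shredding lemma, the Lax–Alpern theorem, generic shadowing, or the Oxtoby–Ulam theorem. The last of these is reproved on the torus with one pair of random shears.

## 1. Introduction

### Definitions

Let $\mathcal H$ be the space of homeomorphisms $F$ of $\mathbb R^2$ that commute with integer translations. These are the lifts of the homeomorphisms $f$ of $\mathbb T^2$ homotopic to the identity. Let $\mathcal H_\lambda\subset\mathcal H$ consist of the maps that preserve Lebesgue measure $\lambda$.

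We use the maximum norm $|\cdot|$ on $\mathbb R^2$ and the uniform distance $\|F-G\|$. Both spaces are Baire spaces. A property is *generic* if it holds on a dense $G_\delta$. The projection $F\mapsto f$ is a covering map and our statements do not depend on the lift, so we work with lifts.

The *rotation set* $\rho(F)$ is the set of limits of sequences $(F^{n_k}(z_k)-z_k)/n_k$ with $n_k\to\infty$. Taking all $z_k=z$ defines $\rho(F,z)$. For $F\in\mathcal H_\lambda$, the *mean rotation vector* is $\bar\rho(F)=\int_{\mathbb T^2}(F-\mathrm{id})\,d\lambda$.

The *observable rotation set* $\rho^{\rm obs}(F)$ is the closed set of vectors $v$ such that
$$\lambda\{z:\rho(F,z)\cap U\ne\emptyset\}>0\quad\text{for every neighbourhood } U \text{ of } v.$$
An equivalent definition, through observable measures, is treated in Section 6.

Let $\Lambda_N=2^{-N}\mathbb Z^2$. The *discretization* $F_N:\Lambda_N\to\Lambda_N$ sends $z$ to a grid point nearest to $F(z)$ in the Euclidean distance, with ties broken in any $\mathbb Z^2$-periodic way. Let $\rho(F_N)$ be the set of rotation vectors of the orbits of $F_N$ that are periodic mod $\mathbb Z^2$. The *asymptotic discretized rotation set* is the topological upper limit
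$$\rho^{\rm discr}(F)=\bigcap_M\overline{\bigcup_{N\ge M}\rho(F_N)}.$$

The following statements contain the two main theorems of [G1].

**Theorem A.** *For a generic $F\in\mathcal H$:*

1. *The sets $\rho^{\rm obs}(F)$ and $\rho^{\rm discr}(F)$ both equal the closure of the set of rotation vectors of Lyapunov stable periodic points. The sets $\rho(F_N)$ converge to this set in the Hausdorff metric.*
2. *The convex hull of this set is $\rho(F)$. If $\rho(F)$ has nonempty interior, the set equals $\rho(F)$.*

**Theorem B.** *For a generic $F\in\mathcal H_\lambda$:*

1. *$\rho(F)$ has nonempty interior. This even holds on an open dense set.*
2. *$\rho^{\rm obs}(F)=\{\bar\rho(F)\}$.*
3. *$\rho^{\rm discr}(F)=\rho(F)$. Moreover, every nonempty compact subset of $\rho(F)$ is the Hausdorff limit of a subsequence of $(\rho(F_N))_N$.*

### Previous proofs, and what is new

The proof in [G1] (see also the thesis [G3]) combines the theorems in the table below. Guihéneuf and Koropecki [GK] later simplified the proof of one of them, Passeggi's theorem that the generic rotation set is a stable rational polygon. They also extended it to $\mathcal H_\lambda$ and reproved B(1). Their argument uses generic shadowing [GL], a realization theorem of Franks [F1], and the stabilization of periodic points from [DF].

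The contribution of this paper is a proof that needs none of these results.

| Conclusion | Used in [G1] | Used here |
|---|---|---|
| A(1) | Shredding lemma [AA] | Closing an orbit segment |
| A(2) | Passeggi [P] and Franks [F1, F2] | Two Jordan curves must cross |
| B(1) | Oxtoby–Ulam [OU], ergodic closing, stabilization | A shear stretches a path |
| B(2) | Oxtoby–Ulam [OU] | Two random shears |
| B(3) | Franks [F2], Lax–Alpern, constructions from [G2] | Shortest paths in a finite graph |

We use the classical theorems of Baire, Birkhoff, Jordan and Brouwer (the fixed point theorem). The only other input is the basic description of the rotation set by Misiurewicz and Ziemian [MZ], which [G1] also takes as background:

> **(MZ)** For every $F\in\mathcal H$, the set $\rho(F)$ is compact and convex. It is the convex hull of $\bigcup_z\rho(F,z)$. It is also the set of integrals $\int(F-\mathrm{id})\,d\mu$ over the $f$-invariant probability measures $\mu$.

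Several ideas are borrowed. Rotation sets of pseudo-orbits appear in [BS, GK, PPJ], and the second inclusion of Lemma 1 is proved as in [GK]. Lemma 2 is an explicit case of the classical finite perturbation lemma [OU]. The ordering of chain classes in Section 3 follows the strategy of Franks [F2]. Nested traps, and the idea of prescribing a map on a grid, come from [G1, G2]. Moving the mean vector by a translation is Crovisier's idea, reported in [G1]. Section 5.2 uses the usual horseshoe mechanism. Random shears are a familiar model of mixing [Pi], but I do not know of an earlier use of them to prove generic ergodicity.

## 2. Three tools

### Cycles

A *$\delta$-cycle* of $F$ is a sequence $z_0,\dots,z_q$ in $\mathbb R^2$, with $q\ge1$, such that
$$|F(z_i)-z_{i+1}|<\delta\quad(0\le i<q),\qquad z_q=z_0+p,\quad p\in\mathbb Z^2.$$
Its *vector* is $p/q$. Let $R_\delta(F)$ be the set of these vectors, and put
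$$R(F)=\bigcap_{\delta>0}\overline{R_\delta(F)}.$$
This is a nested intersection of compact sets.

**Lemma 1.** *For every $F\in\mathcal H$ and every $z$, we have $\rho(F,z)\subset R(F)\subset\rho(F)$.*

*Proof.* Let $v=\lim (F^{n_k}(z)-z)/n_k$. Passing to a subsequence, assume that $F^{n_k}(z)$ converges mod $\mathbb Z^2$. Given $\delta$, fix a large $j$. For $k>j$, the orbit segment from time $n_j$ to time $n_k$ becomes a $\delta$-cycle after its last point is moved by less than $\delta$. As $k\to\infty$, the vectors of these cycles tend to $v$. Hence $v\in R(F)$.

Now let $v\in R(F)$, so that $v$ is a limit of vectors of $\delta_k$-cycles with $\delta_k\to0$. Let $\mu_k$ be the average of the Dirac masses along the $k$-th cycle, projected to $\mathbb T^2$. The vector of this cycle is within $\delta_k$ of $\int(F-\mathrm{id})\,d\mu_k$. Any weak limit $\mu$ of the $\mu_k$ is invariant, since $\delta_k\to0$. So $v=\int(F-\mathrm{id})\,d\mu\in\rho(F)$. ∎

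Periodic orbits of $F_N$ are $2^{-N}$-cycles. Together with Lemma 1 and (MZ), this gives, for every $F\in\mathcal H$,
$$\operatorname{conv}R(F)=\rho(F),\qquad \rho^{\rm obs}(F)\subset R(F),\qquad \max_{v\in\rho(F_N)}\operatorname{dist}(v,R(F))\xrightarrow[N\to\infty]{}0. \tag{1}$$

For fixed $(p,q)$, being a $\delta$-cycle is an open condition on $z_0,\dots,z_{q-1}$. So finitely many $\delta$-cycles can be put in *general position* without changing their vectors. This means that their points $z_0,\dots,z_{q-1}$, taken over all the cycles, are dyadic, have distinct abscissas mod 1, and have distinct ordinates mod 1.

### Shears

For continuous $a,b:\mathbb R/\mathbb Z\to\mathbb R$, the shears
$$H_a(x,y)=(x+a(y),\,y),\qquad V_b(x,y)=(x,\,y+b(x))$$
belong to $\mathcal H_\lambda$.

**Lemma 2.** *Let $F\in\mathcal H$. Let $z_1,\dots,z_m$ be distinct mod $\mathbb Z^2$, let $w_1,\dots,w_m$ have distinct abscissas mod 1, and suppose $|F(z_i)-w_i|<\delta$ for all $i$. Then there is $G\in\mathcal H$ with $\|G-F\|<\delta$ and $G(z_i)=w_i$ for all $i$. If $F$ preserves area, so does $G$.*

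*Proof.* An arbitrarily small shear $V_c$ makes the ordinates of the points $(x_i,y_i)=V_cF(z_i)$ distinct mod 1. Indeed, points on the same vertical circle already have distinct ordinates, and different circles can be moved independently.

Write $w_i=(x_i',y_i')$. Define $a$ and $b$ by linear interpolation of the values
$$a(y_i)=x_i'-x_i,\qquad b(x_i')=y_i'-y_i.$$
Then $G=V_bH_aV_cF$ sends $z_i$ to $w_i$. Also $\|G-F\|\le\max_i|F(z_i)-w_i|+2\|c\|_\infty$, which is less than $\delta$ for small $c$. ∎

### A Baire principle

The boundary of an open set is closed and nowhere dense. Hence, in either space:

> **(∗)** Given countably many open sets, a generic $F$ belongs to each of them whose closure contains $F$.

## 3. When cycles fill the rotation set

Fix $F$ and $N$. The *tile* of $z\in\Lambda_N$ is the closed square of side $2^{-N}$ centred at $z$. Draw an arrow $z\to w$ if the image under $F$ of the tile of $z$ meets the tile of $w$.

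By uniform continuity, every arrow satisfies $|F(z)-w|<\delta_N$, where $\delta_N\to0$. For $n\ge1$, an orbit segment $u,\dots,F^n(u)$ gives a path of length $n$ from any tile containing $u$ to any tile containing $F^n(u)$.

The quotient of this graph by $\mathbb Z^2$ is a finite directed graph $\Gamma_N$. Call its strongly connected components *classes*, and number them $1,\dots,s$ so that no arrow increases the number. Let $U_k\subset\mathbb R^2$ be the union of the tiles with number at most $k$. Let $W_k$ be the union of those with number greater than $k$. Then
$$F^n(U_k)\cap W_k=\emptyset\qquad(n\ge1). \tag{2}$$

**Lemma 3.** *If $F\in\mathcal H_\lambda$, then $\Gamma_N$ is strongly connected.*

*Proof.* Project to the torus. By (2), $f(U_1)\subset\mathbb T^2\setminus W_1\subset U_1$. The first set is compact, the second is open, and all three have the same area. So the difference of the first two is an open null set, and is therefore empty. Thus $\mathbb T^2\setminus W_1$ is nonempty, open and closed, and $W_1=\emptyset$. ∎

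**Proposition 4.** *If $F\in\mathcal H_\lambda$, or if $\rho(F)$ has nonempty interior, then $R(F)=\rho(F)$.*

*Proof.* It suffices to prove the following for each $N$.

> **(†)** There is a constant $C$ such that, for all large $n$ and all $u$, some path of length $n$ begins and ends in the same class and has displacement within $C$ of $F^n(u)-u$.

Indeed, adding at most $4^N$ arrows closes such a path into a $\delta_N$-cycle. This changes its length and displacement by bounded amounts. Hence $\rho(F)\subset\overline{R_{\delta_N}(F)}$ for all $N$, and Lemma 1 gives equality.

For $F\in\mathcal H_\lambda$, (†) follows from Lemma 3. So assume that $\rho(F)$ has interior. Let $Q=[0,1]^2$. For a nonzero linear form $\ell$, write $\operatorname{wd}_\ell X=\sup_X\ell-\inf_X\ell$. For invariant $\mu$ we have $\int(F^{\pm n}-\mathrm{id})\,d\mu=\pm n\int(F-\mathrm{id})\,d\mu$. So (MZ) gives
$$\operatorname{wd}_\ell F^{\pm n}(Q)\ \ge\ n\operatorname{wd}_\ell\rho(F)-\operatorname{wd}_\ell Q\ \longrightarrow\ \infty. \tag{3}$$

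Since $U_0=\emptyset$ and $U_s=\mathbb R^2$, there is a least $k$ for which $U_k$ has an unbounded connected component. All components of $U_{k-1}$ are bounded.

*Step 1: all components of $W_k$ are bounded.* Suppose not. An unbounded component contains two tiles that differ by a nonzero integer vector. Joining them and concatenating translates, we get a path $\alpha:\mathbb R\to U_k$ with $\alpha(t+1)-\alpha(t)$ equal to a constant nonzero integer vector, its *period*. We get such a path $\beta$ in $W_k$ too.

Choose $\ell\neq0$ vanishing on the period of $\beta$. Then $\beta$ lies in a strip bounded by two level lines of $\ell$, and it separates the two sides of that strip. Hence there is $M$ such that every path of $\ell$-width greater than $M$ meets an integer translate of $\beta$. By (2),
$$\operatorname{wd}_\ell F^n(\alpha)\le M\qquad(n\ge1).$$
Since $F(\alpha)$ has the same period as $\alpha$, the form $\ell$ vanishes on that period too.

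Choose $e\in\mathbb Z^2$ so that $\ell$ is larger on $\alpha+e$ than on $Q$, and smaller on $\alpha-e$ than on $Q$. Every path starting in $Q$ along which $\ell\to\pm\infty$ meets $\alpha\pm e$. Since $F^n-\mathrm{id}$ is bounded, every path starting in $F^n(Q)$ along which $\ell\to\pm\infty$ meets $F^n(\alpha)\pm e$. Applying this to straight rays gives
$$\operatorname{wd}_\ell F^n(Q)\le M+2\ell(e),$$
which contradicts (3).

*Step 2: proof of (†).* There are closed Jordan domains $\Delta,\Delta'\supset Q$ with
$$\partial\Delta\cap W_k=\emptyset,\qquad \partial\Delta'\cap U_{k-1}=\emptyset.$$
To construct $\Delta$, take the tiles that meet $Q$, together with the components of $W_k$ that touch these tiles. This is a finite connected union of tiles, at distance at least $2^{-N}$ from the rest of $W_k$. Take for $\partial\Delta$ the outer boundary polygon of its $2^{-N}/3$-neighbourhood. The construction of $\Delta'$ is the same.

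Given $u$ and $n$, choose $p,p'\in\mathbb Z^2$ with $u\in\Delta+p$ and $F^n(u)\in\Delta'+p'$. The Jordan domains $F^n(\Delta+p)$ and $\Delta'+p'$ meet. For large $n$, independently of $u$, (3) gives
$$\operatorname{diam}F^n(\Delta)>\operatorname{diam}\Delta',\qquad \operatorname{diam}F^{-n}(\Delta')>\operatorname{diam}\Delta.$$
So neither domain contains the other, and their boundaries must meet. That is, some $u'\in\partial\Delta+p$ has $F^n(u')\in\partial\Delta'+p'$.

The displacements of $u$ and $u'$ under $F^n$ differ by at most $\operatorname{diam}\Delta+\operatorname{diam}\Delta'$. The path given by the orbit of $u'$ starts at a number $\le k$ and ends at a number $\ge k$. Since numbers never increase, it stays in class $k$. ∎

## 4. Proof of Theorem A

A *trap of type $(p,q)$*, where $p\in\mathbb Z^2$ and $q\ge1$, is a closed square $B$ with
$$F^q(B)\subset\operatorname{int}B+p.$$
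For a given $B$, this is an open condition on $F$. Let $T(F)$ be the set of vectors $p/q$ of traps.

**Lemma 5.** *If $F^q(z)=z+p$ and $U$ is a neighbourhood of $z$, then $F$ is a limit of maps having a trap of type $(p,q)$ in $U$.*

*Proof.* A trap of type $(p,q)$ is also one of type $(jp,jq)$ for $j\geq1$. So we may assume that $q$ is the least period of $z$ mod $\mathbb Z^2$. Take a small square $B'\subset U$ centred at $z$ such that $F^i(B')$ misses $B'+\mathbb Z^2$ for $0<i<q$. Let $B$ be the concentric square of half the size.

Let $S\in\mathcal H$ be supported in $B'+\mathbb Z^2$ and contract $B$ radially towards $z$, so strongly that $F^q(S(B))\subset\operatorname{int}B+p$. On $B$ we have $(FS)^q=F^qS$, so $B$ is a trap for $FS$. As $B'$ shrinks, $FS$ tends to $F$. ∎

If an open set $U$ meets $R(F)$, then for every $\delta$ it contains the vector of a $\delta$-cycle in general position. Lemma 2 turns this cycle into a periodic orbit, and Lemma 5 turns that orbit into a trap. So $F$ is a limit of maps $G$ for which $T(G)$ meets $U$.

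Apply (∗) to the open sets
$$\{G: T(G)\cap U\neq\emptyset\},\qquad \{G: G\text{ has a trap of type }(p,q)\text{ in }U\},$$
where $U$ runs over a countable base of $\mathbb R^2$. A generic $F$ then has two properties:

- **(i)** $R(F)\subset\overline{T(F)}$.
- **(ii)** If $F^q(z)=z+p$, every neighbourhood of $z$ contains a trap of type $(p,q)$.

Fix such an $F$. Let $B$ be a trap of type $(p,q)$, and put $\Psi=F^q-p$.

*The vector $p/q$ is observable.* Every point of $B$ has rotation vector $p/q$.

*It belongs to $\rho(F_N)$ for all large $N$.* We have $\sup_{\Lambda_N}|F_N^q-F^q|\to0$. So for large $N$, the map $F_N^q-p$ sends the finite nonempty set $B\cap\Lambda_N$ into itself, and has a periodic point there.

*It is the vector of a Lyapunov stable periodic point.* By Brouwer's theorem, $\Psi$ has a fixed point in $\operatorname{int}B$. By (ii), $\operatorname{int}B$ contains a trap of the same type with at most half the diameter. Repeating this gives nested traps shrinking to a point $z$. They form a base of neighbourhoods of $z$, and $\Psi$ maps each of them into itself. So $z$ is a Lyapunov stable fixed point of $\Psi$. By continuity of $F,\dots,F^{q-1}$, it projects to a Lyapunov stable periodic point of $f$.

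By (i), the set $R(F)$ is therefore contained in each of the following: $\rho^{\rm obs}(F)$, the lower limit of the sets $\rho(F_N)$, and the closure of the vectors of Lyapunov stable periodic points. Lemma 1 and (1) give the reverse inclusions, and show that $\rho(F_N)\to R(F)$ in the Hausdorff metric.

This proves A(1), with common set $R(F)$. Statement A(2) follows from (1) and Proposition 4. ∎

## 5. Proof of Theorem B

All maps in this section are in $\mathcal H_\lambda$, unless stated otherwise. By Proposition 4, $R(F)=\rho(F)$.

### 5.1. Discretizations: B(3)

Let $\mathcal U$ run over a countable base of the space of nonempty compact subsets of $\mathbb R^2$. Let $O_{\mathcal U,M}$ be the interior in $\mathcal H_\lambda$ of
$$\{G:\rho(G_N)\in\mathcal U\text{ for some }N\ge M\}.$$
We claim that if some compact $K\subset\rho(F)$ belongs to $\mathcal U$, then $F\in\overline{O_{\mathcal U,M}}$.

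Fix $\delta>0$. Since $K\subset\overline{R_\delta(F)}$, there are finitely many $\delta$-cycles whose set of vectors $D$ belongs to $\mathcal U$. Put them in general position. Take $N\ge M$ so large that they lie in $\Lambda_N$ and $\delta_N<\delta$.

Define $\sigma:\Lambda_N\to\Lambda_N$, commuting with $\mathbb Z^2$, as follows. On the chosen cycles, follow the cycles. From any other vertex, follow the first arrow of a shortest path in $\Gamma_N$ to their union. Such a path exists by Lemma 3. Then $|\sigma(z)-F(z)|<\delta$ for all $z$. Mod $\mathbb Z^2$, the chosen cycles are the only periodic orbits of $\sigma$.

For each $z\in\Lambda_N$ mod $\mathbb Z^2$, choose $w_z$ in the interior of the tile of $\sigma(z)$, with $|w_z-F(z)|<\delta$ and with distinct abscissas mod 1. Lemma 2 gives $G\in\mathcal H_\lambda$ with $\|G-F\|<\delta$ and $G(z)=w_z$. Every $G'$ near $G$ has $G'_N=\sigma$, and hence $\rho(G'_N)=D$. This proves the claim.

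By (∗), a generic $F$ lies in $O_{\mathcal U,M}$ for all $M$ and all $\mathcal U$ having a compact subset of $\rho(F)$ as an element. So every nonempty compact subset of $\rho(F)$ is a subsequential limit of $(\rho(F_N))_N$. Together with (1), this proves B(3). ∎

### 5.2. Nonempty interior: B(1)

Fix $F$ and $\delta>0$. For $t\in\mathbb R^2$ with $|t|<\delta/2$,
$$\bar\rho(F)+t=\bar\rho(F+t)\in R(F+t)\subset\overline{R_\delta(F)}.$$
So there are three $\delta$-cycles of $F$ with non-collinear vectors. Put them in general position. Below, $z$ ranges over their points and the integer translates of these, and $z^+$ is the successor of $z$.

Choose $0<r<\delta$ so that the points $z\pm(r,0)$ are distinct and $|F(u)-z^+|<\delta$ whenever $|u-z|\le r$. By Lemma 2, there is $G\in\mathcal H_\lambda$ with $\|G-F\|<\delta$ that sends $z-(r,0)$ strictly lower than $z^+$, and $z+(r,0)$ strictly higher than $z^+$.

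For small $\eta\in(0,r)$, consider the rectangles and strips
$$P_z=z+[-r,r]\times[-\eta,\eta],\qquad \Sigma_z=z+\mathbb R\times[-\eta,\eta].$$
Distinct strips are disjoint, and every $G'$ close enough to $G$ satisfies:

- $|G'(u)-z^+|<2\delta$ for all $u\in P_z$;
- $G'$ sends the left side of $P_z$ below $\Sigma_{z^+}$, and the right side above it.

Choose a shear $H_a$ with $\|a\|_\infty=3\delta$ that moves the lower edge of each strip by $-3\delta$ and the upper edge by $+3\delta$.

Call a path in $P_z$ from the left side to the right side a *crossing* of $P_z$. The image of a crossing under $G'$ contains a subpath that runs in $\Sigma_{z^+}$ from the lower edge to the upper edge. The shear $H_a$ keeps this subpath in the strip. It sends its first point more than $\delta$ to the left of $z^+$, and its last point more than $\delta$ to the right. So the image under $H_aG'$ of a crossing of $P_z$ contains a crossing of $P_{z^+}$.

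By induction, $H_aG'$ has arbitrarily long orbit segments that follow the rectangles of each of the three cycles. Thus $\rho(H_aG')$ contains the three vectors and, by convexity, the triangle they span. The maps $H_aG'$ fill a neighbourhood of $H_aG$, and $\|H_aG-F\|<4\delta$. This proves B(1). ∎

### 5.3. The observable set: B(2)

Write $A_n^g\varphi=\frac1n\sum_{k<n}\varphi\circ g^k$.

**Lemma 6.** *Let $F\in\mathcal H_\lambda$, let $\varphi:\mathbb T^2\to\mathbb R$ be continuous with mean zero, and let $\varepsilon>0$ and $0<\delta<1/2$. There are $G\in\mathcal H_\lambda$ and $n\ge1$ such that $\|G-F\|\le\delta$ and the induced torus map $g$ satisfies $\|A_n^g\varphi\|_1<\varepsilon$.*

*Proof. Step 1: add noise.* Let $X_0$ be uniform on $\mathbb T^2$, and set
$$X_{k+1}=f(X_k)+(s_k,t_k),$$
where the $s_k,t_k$ are uniform on $[-\delta,\delta]$ and independent of each other and of $X_0$. Each $X_k$ is uniform on $\mathbb T^2$.

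The transition operator is $L\psi=(\psi*\nu)\circ f$, where $\nu$ is the uniform probability on $[-\delta,\delta]^2$. At nonzero frequencies, the Fourier coefficients of $\nu$ have modulus at most some $\theta<1$. Composition with $f$ preserves means and $L^2$ norms. Hence
$$|\mathbb E\,\varphi(X_i)\varphi(X_{i+k})|=|\langle\varphi,L^k\varphi\rangle|\le\theta^k\|\varphi\|_2^2.$$
So $Y=\frac1n\sum_{k<n}\varphi(X_k)$ satisfies $\mathbb EY^2\le 2\|\varphi\|_2^2/(n(1-\theta))$. Fix $n$ with $\mathbb E|Y|<\varepsilon$.

*Step 2: store the noise in two shears.* Divide the circle into $J$ equal half-open arcs. Let $a$ and $b$ be constant on each arc, with $2J$ values that are uniform on $[-\delta,\delta]$ and independent of each other and of $X_0$. Then $g=V_bH_af$ is a random area-preserving bijection of $\mathbb T^2$, in general discontinuous. To compute $g(X)$, one reads $a$ at the ordinate of $f(X)$, and then reads $b$ at the abscissa of $H_af(X)$.

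Draw the values of $a$ and $b$ only when the orbit of $X_0$ under $g$ needs them. At step $k<n$, use $s_k$ if a new value of $a$ is needed, and $t_k$ if a new value of $b$ is needed. Draw the unused values independently at the end. Every value is a fresh independent draw, so $(X_0,a,b)$ has the required law.

With this coupling, $g^k(X_0)=X_k$ for all $k\le n$ unless some value is read twice. Consider the first repeated reading. It forces one of the following:

- two of the ordinates of $f(X_0),\dots,f(X_{n-1})$ are within $1/J$ of each other;
- two of the abscissas of $X_1,\dots,X_n$ are within $1/J$ of each other.

Both tuples have absolutely continuous joint laws that do not depend on $J$. So the probability of these events tends to $0$ as $J\to\infty$. Since $\varphi$ is bounded, for large $J$ we get
$$\mathbb E_{a,b}\|A_n^g\varphi\|_1=\mathbb E|A_n^g\varphi(X_0)|<\varepsilon.$$
Fix $a,b$ with $\|A_n^g\varphi\|_1<\varepsilon$.

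*Step 3: make the shears continuous.* Modify $a$ and $b$ on sets of length at most $\eta$ so that they become continuous, still with values in $[-\delta,\delta]$. Then $G=V_bH_aF$ belongs to $\mathcal H_\lambda$, and $\|G-F\|\le\delta$. All the maps involved preserve area, so the first $n$ iterates of $g$ change only on a set of area at most $2n\eta$. For small $\eta$, the strict inequality persists. ∎

By Lemma 6, the open set
$$\{G\in\mathcal H_\lambda:\|A_n^g\varphi\|_1<\varepsilon\text{ for some }n\}$$
is dense. Let $F$ belong to all these sets, for rational $\varepsilon>0$ and for $\varphi$ in a countable uniformly dense family of continuous functions of mean zero.

The Birkhoff limit $\varphi^*$ of such a $\varphi$ is also the Birkhoff limit of $A_n^f\varphi$. Hence
$$\|\varphi^*\|_1\le\inf_n\|A_n^f\varphi\|_1=0.$$
By density, $\varphi^*=0$ almost everywhere for every continuous $\varphi$ of mean zero. In other words, $f$ is ergodic.

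Apply this to the two coordinates of $F-\mathrm{id}-\bar\rho(F)$. We get $\rho(F,z)=\{\bar\rho(F)\}$ for almost every $z$, which proves B(2). ∎

## 6. Two remarks

**Observable measures.** Let $p\omega(z)$ be the set of limit points of the empirical measures of $z$. A probability measure is *observable* if each of its neighbourhoods meets $p\omega(z)$ for a set of $z$ of positive area. In [G1], the set $\rho^{\rm obs}(F)$ is also described as the image of the observable measures under $r(\mu)=\int(F-\mathrm{id})\,d\mu$.

The two definitions agree. The map $r$ is continuous on a compact space and $r(p\omega(z))=\rho(F,z)$, so observable measures give observable vectors. Conversely, suppose the compact set $r^{-1}(v)$ contains no observable measure. It is then covered by finitely many open sets that $p\omega(z)$ avoids for almost every $z$. Their union contains $r^{-1}(U)$ for some neighbourhood $U$ of $v$, so $v$ is not observable.

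**The convex hull in A(2) is needed.** Consider the example from [G1]
$$F(x,y)=\left(x+\cos2\pi y,\ y+\tfrac1{100}\sin2\pi y\right).$$
For small $\delta$, every $\delta$-cycle stays near one of the circles $y=0$ and $y=\frac12$. Hence for all $G$ near $F$, the set $R(G)$ lies near $\{(\pm1,0)\}$. Both the repelling and the attracting annulus persist, so the convex set $\rho(G)$ contains points near both vectors. By (1), neither $\rho^{\rm obs}(G)$ nor $\rho^{\rm discr}(G)$ equals $\rho(G)$.
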